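\documentclass[aps,prx,twocolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sh}{\mathsf{H}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Preparing many-body localized eigenstates with a quantum computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Nayak argued from simulations of short chains that a quantum computer needs only polynomial time to approximate highly excited eigenstates of a many-body localized chain well enough to reveal their area law. We prove a stronger statement using a different algorithm, and we prove that a different algorithm is necessary. We assume quasi-local integrals of motion with a short decay length and limited level attraction; rare resonant regions are allowed. Phase estimation on overlapping segments, followed by one layer of gluing unitaries, prepares a state of $L$ spins at any energy density, with total energy uncertainty $\delta$, in time polynomial in $L/\delta$. The state obeys an area law. Its local density matrices and entanglement entropies match those of an exact eigenstate at all but a vanishing fraction of positions. It can be prepared repeatedly, so its entanglement can be measured. With longer segments, every exact eigenstate can be prepared to error $\delta$ in norm, in quasi-polynomial time for the rare-region bounds proved so far. In contrast, phase estimation on the whole chain leaves a cut-averaged entropy of at least $(\frac12-o(1))\ln L$ after polynomial time, and needs exponential time to reach an area law.
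\end{abstract}

\maketitle

\section{Introduction}

Strong disorder can prevent an interacting quantum system from thermalizing at non-zero energy density~\cite{GMP,BAA}. This many-body localized (MBL) phase is described by a complete set of quasi-local conserved spins~\cite{SPA,HNO}, and its eigenstates obey an area law throughout the spectrum~\cite{BN13}. For chains, this picture has been derived from an assumption on level statistics by Imbrie~\cite{Imbrie}, and recently by De Roeck, Hannani and Huveneers~\cite{DHH} and by Borgnia {\it et al.}~\cite{Borgnia}.

Producing these eigenstates is a separate problem, since their level spacing is exponentially small in the length $L$. Bauer and Nayak~\cite{BN14} proposed applying quantum phase estimation to a random product state in the $\sigma^z$ basis. Extrapolating from short chains, they concluded that polynomial time suffices for the output to show an area law. They also noted that every run yields a different state, which leaves no evident way to measure its entanglement.

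To our knowledge, no algorithm has since been proved to produce area-law approximate eigenstates in polynomial time. Matrix product and circuit representations of the eigenstates exist under various hypotheses~\cite{Friesdorf,Mozgunov}, and the complexity of the dynamics has been studied when the conserved spins are given~\cite{Ehrenberg}. The methods that find such representations from the Hamiltonian are heuristic~\cite{KPS,YPC,WPS,Kulshreshtha}. The closest rigorous algorithm is Huang's~\cite{Huang}. It assumes a logarithmic light cone, simulates phase estimation classically, and returns a mixed state in an energy window of inverse polynomial width. For general chains, filtering reaches an energy uncertainty $\Delta E$ with entanglement $O(1/\Delta E+\ln L)$~\cite{BHC,RCA}, and logarithmic entanglement of filtered states has been found by replica methods~\cite{Morettini}.

In this paper we give such an algorithm. Its only input about the chain is the Hamiltonian. It locates windows of $O(\ln L)$ sites that transmit neither signals nor correlations, runs phase estimation separately on the segments between them, and joins the results by unitaries inside the windows. The total energy is never measured. Phase estimation on subsystems has been used for ground states~\cite{Simon,Patkowski}, with the pieces merged by further filtering of ever larger systems. Our gluing step instead combines two known tools: the locality of interaction-picture evolution~\cite{Osborne}, and the use of Uhlmann's theorem to cut a state with short-range correlations~\cite{BH}. The output has a two-layer form like the ansatz of Ref.~\onlinecite{WPS}.

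Section~\ref{sec:prep} contains four results. For every chain, the output has inverse polynomial energy uncertainty and can be reproduced (Theorem~\ref{thm:glue}). In a localized chain it obeys an area law and agrees locally with an exact eigenstate, including in its entanglement entropy (Theorem~\ref{thm:local}). If the windows are longer than all rare regions, it agrees globally with an exact eigenstate, and every eigenstate can be obtained (Theorem~\ref{thm:exact}). Finally, the procedure of Ref.~\onlinecite{BN14} needs exponential time to reach an area law (Theorem~\ref{thm:lower}). Sections~\ref{sec:meas} and~\ref{sec:err} discuss measurements and errors.

\section{State preparation}\label{sec:prep}

\subsection{Models and assumptions}

We consider open spin-$1/2$ chains
\begin{equation}
H=\sum_{y=1}^L h_y+\sum_{y=1}^{L-1}h_{y,y+1},
\end{equation}
whose terms are independent random operators of norm at most one. For an interval $I$, let $H_I$ be the sum of the terms inside $I$, so that $\|H_I\|\le 2L$. Let $\gap(H_I)$ be its smallest level spacing, counting multiplicity. We write $\Delta E$ for the standard deviation of the energy, and $S_x$ for the entanglement entropy between $[1,x]$ and $[x+1,L]$, in nats.

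\begin{assumption}[Localization]\label{as:loc}
For every interval $I$ there is a unitary $U_I$ such that $U_I^\dagger H_IU_I$ is diagonal in the $\sigma^z$ basis and
\[
\kappa_I(w,y)=\max_{a,b}\big\|[\sigma^a_w,\,U_I\sigma^b_yU_I^\dagger]\big\|
\]
satisfies $\Pr[\kappa_I(w,y)>e^{-\mu r}]\le p(r)$ for $r=|w-y|\ge1$. Here $\mu>0$, the function $p$ decays faster than every power, and neither depends on $I$ or $L$.
\end{assumption}

\begin{assumption}[Limited level attraction~\cite{Imbrie}]\label{as:lla}
There are constants $C_0\ge1$ and $\nu>0$ such that $\Pr[\gap(H_I)<\epsilon]\le C_0^{|I|}\epsilon^\nu$ for all $I$ and $\epsilon>0$.
\end{assumption}

For $I=[1,L]$ we drop the subscript. The conserved spins are $\tau_y=U\sigma^z_yU^\dagger$, and the exact eigenstates are $\psi_s=U\ket s$ with $s\in\{\pm1\}^L$. The function $p$ accounts for rare resonant regions. Constants $C$ depend only on the parameters of the assumptions in force.

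For a large class of chains the second assumption implies the first. Take $H=\sum_y\theta_y\sigma^z_y+\sum_J\gamma^{|J|}\xi_JW_J$, up to an overall scale. Here $J$ runs over sites and bonds, the $W_J$ are fixed Hermitian operators on $J$ with $\|W_J\|\le1$, and all $\theta_y,\xi_J$ are independent and uniform on $[0,1]$. Theorem~1 and Corollary~1 of Ref.~\onlinecite{DHH} state the following, given Assumption~\ref{as:lla} and small $\gamma$. There are a diagonalizing $U$ and a random set of sites $\mathcal R$ such that $U\sigma^b_yU^\dagger=\sum_{J\ni y}O_J$, with $O_J$ supported on the interval $J$ and
\[
\sum_J\gamma^{-c|J\setminus(\{y\}\cup\mathcal R)|}\|O_J\|\le C .
\]
Moreover, $\mathcal R$ covers half or more of a given interval of $r$ sites with probability at most $\gamma^{c'r^\alpha}$. The constants $c,c',C>0$ and $\alpha\in(0,1)$ do not depend on $\gamma$ or $L$.

Only intervals containing $w$ contribute to $\kappa(w,y)$, so $\kappa(w,y)\le2C\gamma^{cr/2}$ except with that probability. The same holds for every subchain. For small $\gamma$, Assumption~\ref{as:loc} therefore holds with
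\begin{equation}\label{eq:dhh}
\mu=\tfrac c4\ln(1/\gamma),\qquad p(r)=\gamma^{c'r^\alpha}.
\end{equation}
This covers the XXZ chain with random fields and random bond strengths. For the constant bond strengths of Ref.~\onlinecite{BN14}, we take both assumptions as the meaning of strong localization.

We will use two standard estimates. For a set of sites $Y$, let $\mathcal T_YO$ be the average of $O$ under conjugation by the Pauli strings on $Y$. We call it the \emph{restriction} of $O$ to the complement of $Y$. Averaging one site at a time gives
\begin{equation}\label{eq:twirl}
\begin{split}
\|O-\mathcal T_YO\|&\le\sum_{w\in Y}\max_a\|[\sigma_w^a,O]\|,\\
\|[O,O']\|&\le2\|O'\|\,\|O-\mathcal T_YO\|
\end{split}
\end{equation}
for every $O'$ supported on $Y$. Second, two states of at most $L$ spins at trace-norm distance $\epsilon$ have entropies within $2L\sqrt\epsilon$ of each other, by the Fannes--Audenaert inequality~\cite{Audenaert}.

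\subsection{Phase estimation on segments}

Fix an accuracy $0<\delta\le1$ and an integer $\ell\ge\log_2(L/\delta)$. We take $L\ge32\ell$, since a shorter chain can be diagonalized directly in time $2^{O(\ell)}$. Let $K\ge256$ be an integer with $C_0^{128}2^{-K\nu}\le1/4$, and set
\begin{equation}
\begin{gathered}
Q=2^{K\ell},\qquad N=Q^{20},\qquad t_0=1/(4L),\\
q_0=Q^{-22},\qquad\eta=Q^{-42},\qquad\mu_0=100K.
\end{gathered}
\end{equation}
The symbol $\lesssim$ hides absolute constants and fixed powers of $L$. We take $K$ above a suitable absolute constant, so that every hidden factor, and also $1/\delta$, is at most $Q^{1/10}$. We have not tried to optimize any exponent.

Divide the chain into \emph{windows} $\Lambda_1,\dots,\Lambda_m$ of $16\ell$ sites, with the last one absorbing the remainder. The first and last $4\ell$ sites of a window are its \emph{ends}, and the rest is its \emph{middle}. Diagonalize each window classically. A window $\Lambda$ other than $\Lambda_1$ and $\Lambda_m$ is a \emph{seam} if it passes the following test.
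\begin{itemize}
\item[(T1)] $\gap(H_\Lambda)\ge1/Q$.
\item[(T2)] For $0\le t\le Nt_0$ and each Pauli matrix $\sigma$ on the first site, $e^{-iH_\Lambda t}\sigma e^{iH_\Lambda t}$ is within $\eta$ of its restriction to the first $4\ell-1$ sites. The mirror statement holds for the last site.
\item[(T3)] In every eigenvector, the joint state of the two ends is within $\eta^2$ in trace norm of the product of its marginals.
\end{itemize}

Let $\phi_a$ be an eigenvector of a seam $\Lambda_a$. Purify the state of its left end by a vector $\phi_a^-$ on the left half of the window, and that of its right end by a vector $\phi_a^+$ on the right half. By (T3) and Uhlmann's theorem~\cite{NC}, there is a unitary $V_a$ on the middle such that
\begin{equation}\label{eq:uhl}
\tilde\phi_a=V_a(\phi_a^-\otimes\phi_a^+),\qquad\|\tilde\phi_a-\phi_a\|\le\eta .
\end{equation}
It is found by a singular value decomposition.

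The seams divide the $m-1$ bonds between windows into groups, two bonds being in the same group if no seam lies between them. Let $b_c$ be the sum of the bond terms in group $c$. The \emph{segment} $M_c$ is the union of the windows touched by this group, so consecutive segments share exactly one seam. Deleting from $M_c$ the outer halves of its seams leaves its \emph{cell}. Deleting also the remaining sites of their middles leaves its \emph{core}. The cells partition the chain, and no $V_a$ acts on a core. We write $H_c=H_{M_c}=H_c^0+b_c$.

Standard phase estimation~\cite{NC} for $e^{-it_0H_c}$, with $N$ outcomes, has Kraus operators
\begin{equation}\label{eq:kraus}
f_k(H_c)=\frac1N\sum_{j=0}^{N-1}e^{2\pi ijk/N}e^{-ijt_0H_c}.
\end{equation}
The algorithm has four steps.
\begin{enumerate}
\item Choose an eigenvector $\phi_a$ of each window, with energy $e_a$.
\item For each segment, in its own register, prepare $\Phi_c=\bigotimes_{\Lambda_a\subset M_c}\phi_a$ and apply phase estimation. Call the outcome $k_c$, its probability $q_c$, and the normalized output $\chi_c$.
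\item Apply $V_a^\dagger$ to each seam of the segment. Project the outer half of the left seam on $\phi^-$ and the outer half of the right seam on $\phi^+$, and discard these halves. A unit vector $\xi_c$ on the cell remains.
\item Output $\Psi=\big(\prod_aV_a\big)\bigotimes_c\xi_c$, where $a$ runs over the seams.
\end{enumerate}
The choices $\phi_a$ and outcomes $k_c$ form the \emph{record}, which determines $\Psi$. A record is \emph{admissible} if all $q_c\ge q_0$. A run \emph{succeeds} if its record is admissible and all projections succeed. If a projection fails, the output is arbitrary.

\subsection{Energy uncertainty and gate counts}

The first result uses neither assumption.

\begin{theorem}\label{thm:glue}
For every realization of $H$ the following hold.

(a) A run uses $L+O(\ell)$ qubits and $2^{O(\ell)}$ gates and classical operations. It succeeds with probability at least $1-\delta$. On success $\Delta E(\Psi)\le\delta$, and each further copy of $\Psi$ can be made from the record at expected cost $2^{O(\ell)}$.

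(b) For any $E$ between the extreme eigenvalues of $H$, the $\phi_a$ can be chosen so that the mean of $|\langle H\rangle_\Psi-E|$ is $O(L/\ell+\ell)$.

(c) If the $\phi_a$ are chosen independently and uniformly, the mean output is within $\delta$ of the maximally mixed state in trace norm.
\end{theorem}

For $\ell=\lceil\log_2(L/\delta)\rceil$ the cost is polynomial in $L/\delta$. If $\delta$ is an inverse power of $L$, the error in the energy density is $O(1/\ln L)$.

\begin{proof}
\emph{One segment.} Inadmissible outcomes have total probability at most $Nq_0=Q^{-2}$ in each segment. Fix an admissible record. Summing the geometric series in Eq.~\eqref{eq:kraus} gives
\begin{equation}\label{eq:geom}
\|(1-e^{2\pi ik/N}e^{-it_0H_c})f_k(H_c)\|\le2/N .
\end{equation}
Thus $e^{-it_0H_c}$ has standard deviation at most $2/(N\sqrt{q_c})$ in $\chi_c$. Any two eigenvalues obey $t_0|E-E'|\le1$, and hence $t_0|E-E'|\le2|e^{-it_0E}-e^{-it_0E'}|$. A variance is half the mean squared distance between two independent samples, so
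\begin{equation}\label{eq:seg}
\|(H_c-E_c^0-\omega_c)\chi_c\|\le\frac{16L}{N\sqrt{q_c}}\lesssim Q^{-9}.
\end{equation}
Here $E_c^0=\sum_{\Lambda_a\subset M_c}e_a$ and $\omega_c=\langle H_c\rangle_{\chi_c}-E_c^0$.

\emph{The filter acts only on the core.} Put $Y_c(t)=e^{-iH_ct}e^{iH_c^0t}$. Then $e^{-iH_ct}\Phi_c=e^{-iE_c^0t}Y_c(t)\Phi_c$ and
\[
i\,\partial_tY_c=Y_c\,e^{-iH_c^0t}b_ce^{iH_c^0t}.
\]
Expand each bond that touches a seam in the Pauli matrices of the seam site. By (T2), restricting the generator to the nearest $4\ell-1$ sites in each seam changes it by at most $6\eta$. The restricted generator defines a unitary $\tilde Y_c(t)$ within $6\eta t$ of $Y_c(t)$. Define
\begin{equation}\label{eq:F}
\sqrt{q_c}\,F_c=\frac1N\sum_{j=0}^{N-1}e^{2\pi ijk_c/N}e^{-ijt_0E_c^0}\,\tilde Y_c(jt_0).
\end{equation}
Both $F_c$ and $[H_c^0,F_c]$ are supported on the core, and $\|F_c\|\le q_c^{-1/2}\le Q^{11}$. Let $\tilde\Phi_c$ be $\Phi_c$ with $\tilde\phi_a$ in place of $\phi_a$ on the seams. Then
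\begin{equation}\label{eq:Fchi}
\|\chi_c-F_c\tilde\Phi_c\|\lesssim\eta N/\sqrt{q_0}=Q^{-11}.
\end{equation}

Let $\Omega_c$ be the product, over the cell, of the inner seam vectors $\phi^\pm$ and the remaining window eigenvectors. For a union $M$ of consecutive segments, define $\tilde\Phi_M$ like $\tilde\Phi_c$, and put $\Psi_M'=\prod_{M_c\subset M}F_c\,\tilde\Phi_M$. The $F_c$ commute with the $V_a$, so
\begin{equation}\label{eq:prod}
\Psi'_M=\Big(\prod_{\text{seams in }M}V_a\Big)\Big[\phi^-\otimes\bigotimes_{M_c\subset M}F_c\Omega_c\otimes\phi^+\Big].
\end{equation}
The outer factors are present only where $M$ ends in a seam.

Take $M=M_c$ and compare with Eq.~\eqref{eq:Fchi}. The projections in step~3 fail with probability $\lesssim Q^{-11}$, and $\|\xi_c-F_c\Omega_c\|\lesssim Q^{-11}$. Any product of the norms $\|F_c\Omega_c\|$ over distinct cells is therefore within $\lesssim Q^{-11}$ of one. For the whole chain, where we drop the subscript $M$, we get $\|\Psi-\Psi'\|\lesssim Q^{-11}$. The run fails with probability $\lesssim Q^{-2}$.

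\emph{The energies add.} Let $H_M^0$ and $E_M^0$ be the sums of the window Hamiltonians and window energies in $M$. The operator $G_c=[H_c^0,F_c]+(b_c-\omega_c)F_c$ is supported on core $c$. Since the cores are disjoint,
\begin{multline}\label{eq:add}
\Big(H_M-E_M^0-\sum_c\omega_c\Big)\prod_cF_c\\
=\sum_cG_c\prod_{c'\ne c}F_{c'}+\Big(\prod_cF_c\Big)(H_M^0-E_M^0).
\end{multline}
Apply this identity to $\tilde\Phi_M$. Each term of the first sum factorizes over cells as in Eq.~\eqref{eq:prod}, so its norm is at most $2\|G_c\Omega_c\|=2\|G_c\tilde\Phi_c\|$. Now
\[
G_c\tilde\Phi_c=(H_c-E_c^0-\omega_c)F_c\tilde\Phi_c-F_c(H_c^0-E_c^0)\tilde\Phi_c
\]
has norm $\lesssim Q^{-9}$ by Eqs.~\eqref{eq:uhl}, \eqref{eq:seg} and~\eqref{eq:Fchi}.

The last term of Eq.~\eqref{eq:add} gives one vector for each seam, in which $\tilde\phi_a$ is replaced by $(H_{\Lambda_a}-e_a)\tilde\phi_a$, of norm $\lesssim\eta$. All cells except the two that meet this seam still factorize. For those two we use the operator norm of $F_c$, which bounds the vector by $\lesssim\eta/q_0=Q^{-20}$. Altogether,
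\begin{equation}\label{eq:res}
\Big\|\Big(H_M-E_M^0-\sum_{M_c\subset M}\omega_c\Big)\Psi_M'\Big\|\lesssim Q^{-9}.
\end{equation}
In particular $\Delta E(\Psi)\le\delta$.

\emph{Cost.} All classical computations, window states and unitaries $V_a$ involve $O(\ell)$ spins. Phase estimation needs evolution under a nearest-neighbor Hamiltonian for a time $Nt_0$, which takes $Q^{O(1)}$ gates however long the segment is~\cite{Lloyd}. Finite precision is treated in Sec.~\ref{sec:err}. Processing the segments one at a time needs $O(\ell)$ extra qubits. To copy $\Psi$, repeat steps 2 and 3 on each segment until $k_c$ recurs and the projections succeed. The registers are independent, so the expected numbers of attempts, each at most $2/q_0$, add. This proves (a).

\emph{Target energy.} We have $\|H-H^0\|\le m$. Switch the windows one by one from their lowest to their highest eigenvector. This moves $E^0$ across the range of $H^0$ in steps of $O(\ell)$, so some choice has $|E^0-E|\le m+O(\ell)$. The mean of $\omega_c^2$ over outcomes is at most $\|(H_c-E_c^0)\Phi_c\|^2\le\|b_c\|^2$. Hence the mean of $|\sum_c\omega_c|$ is at most $m$, and Eq.~\eqref{eq:res} gives (b).

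\emph{Mean output.} Use the right side of Eq.~\eqref{eq:F} as a Kraus operator and sum over all $k_c$. The result is the channel
\[
\rho\mapsto\frac1N\sum_j\tilde Y_c(jt_0)\,\rho\,\tilde Y_c(jt_0)^\dagger .
\]
It does not depend on the $\phi_a$, and it fixes the maximally mixed state. Apply all these channels to $\tilde\Phi$. The admissible outcomes contribute $(\prod_cq_c)\ket{\Psi'}\bra{\Psi'}$, so the others contribute a positive operator of trace $\lesssim Q^{-2}$. The mean of $\ket{\tilde\Phi}\bra{\tilde\Phi}$ is maximally mixed up to $\lesssim\eta$. This proves (c), with error $\lesssim Q^{-2}$.
\end{proof}

\subsection{Observation of MBL}

A small $\Delta E$ does not by itself control entanglement. We now adopt both assumptions, with $\mu\ge\mu_0$, and compare $\Psi$ with exact eigenstates. By Eq.~\eqref{eq:dhh}, this condition on $\mu$ is met at strong enough disorder.

Say that $U_I$ is \emph{tight on} an interval $M\subset I$ if $\kappa_I(w,y)\le e^{-\mu\ell}$ whenever $|w-y|\ge\ell$ and the closed interval between $w$ and $y$ meets $M$. Put $\zeta=L^2e^{-\mu\ell}\lesssim Q^{-100}$. Let $\tilde\tau_y$ be the restriction of $\tau_y$ to the sites at distance less than $\ell$ from $y$.

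\begin{lemma}\label{lem:tight}
Let $U_I$ be tight on $M$, and let $J\subset M$ be an interval.

(i) If $O$ is supported on $J$, then $U_IOU_I^\dagger$ and $U_I^\dagger OU_I$ are within $\zeta\|O\|$ of their restrictions to the sites at distance less than $\ell$ from $J$.

(ii) Suppose $|J|\ge2\ell$. In every state $U_I\ket s$, the joint state of the two parts of $I\setminus J$ is within $4L\zeta$ in trace norm of the product of its marginals.

(iii) If $I=M$ is a window satisfying (T1), it also satisfies (T2) and (T3).

(iv) Suppose $I=[1,L]$ and $\gap(H_J)\ge1/Q$. Let $y\in J$ be at distance more than $\ell$ from $I\setminus J$. For each eigenvector $\chi$ of $H_J$ there is a sign $s_y(\chi)$ with $\|(\tilde\tau_y-s_y(\chi))\chi\|\lesssim Q\zeta$.
\end{lemma}

\begin{proof}
(i) Let $y$ be at distance at least $\ell$ from $J$. By Eq.~\eqref{eq:twirl}, $O$ commutes with $U_I\sigma_y^bU_I^\dagger$ and with $U_I^\dagger\sigma_y^bU_I$ up to $2|J|e^{-\mu\ell}\|O\|$. Conjugate back, and use Eq.~\eqref{eq:twirl} again to sum over these at most $L-|J|$ sites.

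(ii) Let $\psi=U_I\ket s$, and take two copies of the chain. Let $\Sigma$ exchange the copies on the sites left of $J$. Let $W$ be the exchange on the sites left of the center of $J$, conjugated by $U_I\otimes U_I$. Then $W$ fixes $\psi\otimes\psi$. For $w\notin J$, the operator $U_I^\dagger\sigma_w^aU_I$ is within $\zeta$ of its restriction to the side of the center that contains $w$. On the first copy, therefore, $\|W\sigma_w^aW-\Sigma\sigma_w^a\Sigma\|\le2\zeta$. This says that $\Sigma W$ commutes with $\sigma^a_w$ up to $2\zeta$. By Eq.~\eqref{eq:twirl},
\[
\|WOW-\Sigma O\Sigma\|\le4L\zeta\|O\|
\]
for every $O$ on $I\setminus J$ in the first copy. In $\psi\otimes\psi$, the first term measures $O$ in the joint state and the second measures it in the product of the marginals.

(iii) By (T1) the eigenvectors are the $U_I\ket s$, so (ii) applied to the middle gives (T3). For (T2), write $D=U_I^\dagger H_IU_I$ as a sum of conjugated local terms. Restrict each term by (i) and keep its diagonal part. Since $D$ is diagonal, the resulting $D'$ is within $2L\zeta$ of $D$. Its terms commute, and each spans at most $2\ell$ sites. Start with a Pauli matrix on the first site and conjugate in turn by $U_I^\dagger$, $e^{-iD't}$ and $U_I$, using (i) in the first and last steps. The support grows to at most $\ell$, $3\ell-1$ and $4\ell-2$ sites. The total error is $\lesssim N\zeta\lesssim Q^{-80}$, far below $\eta$.

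(iv) By (i), $\|\tilde\tau_y-\tau_y\|\le\zeta$. Thus $[\tilde\tau_y,H_J]=[\tilde\tau_y,H]$ has norm at most $4L\zeta$. By the gap, the part of $\tilde\tau_y\chi$ orthogonal to $\chi$ has norm at most $4LQ\zeta$. The coefficient of $\chi$ is real, and $1-\zeta\le\|\tilde\tau_y\chi\|\le1$. So this coefficient is within $\lesssim Q\zeta$ of $\pm1$.
\end{proof}

We also need bounds that remain valid in rare regions. Let $\Gamma_x=\sum\sqrt{\kappa(w,y)}$, summed over ordered pairs on opposite sides of the cut after $x$, with $\Gamma_0=\Gamma_L=0$. There are at most $2r$ such pairs at distance $r$, and $\kappa\le2$. Minkowski's inequality gives
\begin{equation}\label{eq:Gamma}
(\Ex\,\Gamma_x^2)^{1/2}\le\sum_{r\ge1}2r\,\big(e^{-\mu r}+2p(r)\big)^{1/2}\le C.
\end{equation}
The next lemma is a form of the area law and of the bound on energy transport in Ref.~\onlinecite{Borgnia}. We prove the version that we use. Like Eq.~\eqref{eq:Gamma}, it needs only Assumption~\ref{as:loc}, with any $\mu>0$.

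\begin{lemma}\label{lem:area}
(i) $S_x(U\ket s)\le2\Gamma_x$ and $S_x(U^\dagger\ket s)\le2\Gamma_x$ for all $s$.

(ii) For $J=[x+1,x']$ there is a diagonal operator $D_J$ supported on $J$ with $\|U^\dagger H_JU-D_J\|\le C(1+\Gamma_x+\Gamma_{x'})$.
\end{lemma}

\begin{proof}
(i) Put $\epsilon_y=\sum_{w>x}\kappa(w,y)$ and $G=\sum_{y\le x}\beta_y(1-s_y\tau_y)/2$, with $\beta_y>0$. Let $\tilde G$ be the restriction of $G$ to $[1,x]$. Since $G\psi_s=0$, Eq.~\eqref{eq:twirl} gives $\langle\tilde G\rangle_{\psi_s}\le\sum_y\beta_y\epsilon_y$. Convexity of $\tr e^{-G}$ gives
\[
\tr_{[1,x]}e^{-\tilde G}\le2^{x-L}\tr e^{-G}=\prod_{y\le x}(1+e^{-\beta_y}).
\]
By the Gibbs variational principle, $S_x(\psi_s)\le\sum_y(\beta_y\epsilon_y+e^{-\beta_y})$. Letting $\beta_y\to\epsilon_y^{-1/2}$ bounds this by $2\sum_y\sqrt{\epsilon_y}\le2\Gamma_x$. Replacing $U$ by $U^\dagger$ only exchanges the arguments of $\kappa$.

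(ii) Let $\mathcal D$ be the average under conjugation by $\sigma^z$ strings on $J$, and put $D_J=\mathcal D\mathcal T_{J^c}(U^\dagger H_JU)$. By Eq.~\eqref{eq:twirl}, $\mathcal T_{J^c}$ changes $U^\dagger H_JU$ by at most $6\sum_{w\in J,\,y\notin J}\kappa(w,y)$. The map $\mathcal D$ fixes $U^\dagger HU$, so it changes $U^\dagger H_JU$ by as much as it changes $U^\dagger(H-H_J)U$. The two boundary bonds contribute at most $4$ to this change, and the other terms at most $6\sum_{w\notin J,\,y\in J}\kappa(w,y)$. Finally, $\kappa\le2\sqrt\kappa$.
\end{proof}

For a site $x\in\Lambda_a$, let $A\subset B\subset M$ be the unions of the windows whose indices are within $1$, $2$ and $3$ of $a$. Then $|M|\le128\ell$. Call $x$ \emph{regular} if two conditions hold. First, $U$ is tight on $M$. Second, every union $I\subset M$ of consecutive windows has $U_I$ tight on $I$ and $\gap(H_I)\ge1/Q$. There are at most $28$ such unions. By a union bound, $x$ is irregular with probability at most
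\begin{equation}
\varrho(\ell)=10^4\Big(4^{-\ell}+\sum_{r\ge\ell}r\,p(r)\Big),
\end{equation}
which decays faster than every power of $\ell$.

\begin{theorem}\label{thm:local}
Let Assumptions~\ref{as:loc} and~\ref{as:lla} hold with $\mu\ge\mu_0$.

(a) For every successful run there is one exact eigenstate $\psi_s$ such that, at every regular $x$,
\[
\|\Psi_A-(\psi_s)_A\|_1\le\delta,\qquad|S_x(\Psi)-S_x(\psi_s)|\le\delta .
\]
The subscript $A$ denotes the reduced state on $A$, which contains all sites within $16\ell$ of $x$.

(b) However the $\phi_a$ are chosen, $\Ex\,S_x(\Psi)\le C$ at every cut, uniformly in $L$, $\ell$ and $\delta$. The mean is over disorder and runs. If the $\phi_a$ are chosen uniformly, then
\[
\Big|\Ex\,S_x(\Psi)-\Ex\,2^{-L}\sum_sS_x(\psi_s)\Big|\le\delta+C\ell\sqrt{\varrho(\ell)} .
\]
\end{theorem}

\begin{proof}
(a) Let $s_y$ be the sign of $\langle\tau_y\rangle_\Psi$, with ties broken arbitrarily, and fix a regular $x$. By Lemma~\ref{lem:tight}(iii), every window in $M$ is a seam or an end window of the chain. Hence $M$ is a union of segments. By Eq.~\eqref{eq:res} and the gap of $H_M$, the vector $\Psi_M'$ is within $\lesssim Q^{-8}$ of an eigenvector $\chi$ of $H_M$.

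Compare Eq.~\eqref{eq:prod} for $M$ and for the whole chain. Undo the unitaries $V_a$ that lie outside $B$; each acts on one side of the cut. In both cases what remains is the same vector on the cells of $M$, tensored with one vector to their left and one to their right. After normalization, $\Psi'$ and $\Psi'_M$ thus have the same reduced state on $B$ and the same $S_x$. It follows that
\begin{equation}\label{eq:chi}
\|\Psi_B-\chi_B\|_1\lesssim Q^{-8},\quad|S_x(\Psi)-S_x(\chi)|\lesssim Q^{-4}.
\end{equation}

Let $A'$ be the set of sites within $\ell$ of $A$. For $y\in A'$ the operator $\tilde\tau_y$ is supported on $B$. Lemma~\ref{lem:tight}(iv) with $J=M$ and Eq.~\eqref{eq:chi} give
\begin{equation}\label{eq:sharp}
1-s_y\langle\tau_y\rangle_\Psi\lesssim Q^{-8}\qquad(y\in A').
\end{equation}
Let $P$ project on $\tau_y=s_y$ for all $y\in A'$. Then $P\psi_s=\psi_s$ and $\|(1-P)\Psi\|\lesssim Q^{-4}$. For $O$ supported on $A$, Lemma~\ref{lem:tight}(i) shows that $POP$ is within $\zeta\|O\|$ of a multiple of $P$. Hence $\|\Psi_A-(\psi_s)_A\|_1\lesssim Q^{-4}$.

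For the entropy, split $A$ at the cut into $A_l$ and $A_r$. Let $Z_l$ and $Z_r$ be the remaining sites on the left and right. In any pure state, the mutual informations $\mathcal I$ obey
\begin{multline}\label{eq:mi}
2S_x=\mathcal I(A_l:A_r)+\mathcal I(Z_l:A_rZ_r)\\
+\mathcal I(Z_lA_l:Z_r)-\mathcal I(Z_l:Z_r).
\end{multline}
This follows by replacing each entropy in $\mathcal I(A_l:A_r)$ with that of the complementary region. Each of the last three terms involves an empty set or two regions at least $16\ell$ apart. By Lemma~\ref{lem:tight}(ii), they are $\lesssim\sqrt\zeta$, both for $\psi_s$ on the whole chain and for $\chi$ on $M$. The first term depends only on the state of $A$, where $\chi$ and $\psi_s$ differ by $\lesssim Q^{-4}$. With Eq.~\eqref{eq:chi}, this gives $|S_x(\Psi)-S_x(\psi_s)|\lesssim Q^{-2}$.

(b) We may suppose $\varrho\le1/2$, since otherwise $\ell$ and $L\le2^\ell$ are bounded. Failed runs contribute $\lesssim Q^{-2}$ to the mean. At a regular $x$, part (a) and Lemma~\ref{lem:area} give $S_x(\Psi)\le2\Gamma_x+\delta$.

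For irregular $x$, consider the cut between the left end and the middle of a seam. It is $4\ell$ sites from a cell boundary and no $V_a$ crosses it, so its entropy in $\Psi$ is at most $4\ell\ln2$. Moving a cut by one site changes the entropy by at most $\ln2$. Therefore $S_x(\Psi)\le C\ell(1+n_x)$, where $n_x$ counts the consecutive windows immediately to the right of $\Lambda_a$ that fail the test. Different windows fail independently, each with probability at most $\varrho$. Thus $\Ex\,n_x\le2\varrho$, and irregular samples contribute at most $C\ell\varrho$ to $\Ex\,S_x(\Psi)$. Together with Eq.~\eqref{eq:Gamma}, this proves the area law.

Now choose the $\phi_a$ uniformly, and let $x$ be regular. Measuring the $\tau_y$ on $A'$ in the maximally mixed state gives a uniform string. By Eq.~\eqref{eq:sharp} and the proof of Theorem~\ref{thm:glue}(c), the string $s|_{A'}$ is therefore uniform up to $\lesssim Q^{-2}$ in total variation. The proof of (a) applies to every eigenstate that agrees with $s$ on $A'$. So the mean of $S_x(\Psi)$ over runs equals $2^{-L}\sum_sS_x(\psi_s)$ up to $\lesssim Q^{-2}$. Irregular samples contribute at most $C\sqrt\varrho$ to the mean of the latter quantity, by Lemma~\ref{lem:area}, Eq.~\eqref{eq:Gamma} and the Cauchy--Schwarz inequality.
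\end{proof}

\subsection{Exact eigenstates}

When $\ell$ is large enough that no site is irregular, local agreement becomes global.

\begin{theorem}\label{thm:exact}
Under the hypotheses of Theorem~\ref{thm:local}, the following hold with probability at least $1-L\varrho(\ell)$ over the disorder.

(a) For every admissible record, $\Psi$ is within $\delta$ in norm of an exact eigenstate.

(b) Every exact eigenstate arises in this way, up to a phase.

(c) Given any $E$, a classical computation of cost $2^{O(\ell)}$ finds an admissible record whose eigenstate has energy within $\operatorname{dist}(E,\operatorname{spec}H)+\delta$ of $E$.
\end{theorem}

To make $L\varrho(\ell)\le\delta$ with the tails of Eq.~\eqref{eq:dhh}, it suffices to take $\ell=O(\ln^{1/\alpha}(L/\delta))$. The cost is then quasi-polynomial. If $p$ decays exponentially, $\ell=O(\ln(L/\delta))$ suffices and the cost is polynomial.

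\begin{proof}
Suppose that all sites are regular. Then Eq.~\eqref{eq:sharp} holds for every $y$. Summing over $y$ gives $1-|\langle\psi_s|\Psi\rangle|^2\lesssim Q^{-8}$, which proves (a).

For (b), fix any $s$. Each segment now consists of two adjacent windows and has dimension at most $Q^{1/4}$. Imagine measuring every window of $\psi_s$ in its own eigenbasis. The chance that some segment shows a result of marginal probability below $1/Q$ is at most $LQ^{-3/4}<1$. We can therefore choose the $\phi_a$ so that the partial inner products satisfy $\|\langle\Phi_c|\psi_s\rangle\|\ge Q^{-1/2}$ for all $c$.

Lemma~\ref{lem:tight}(iv) assigns signs $s_y(\chi)$ on the cell to each eigenvector $\chi$ of $H_c$. If one of them differs from $s_y$, then
\[
2\|\langle\chi|\psi_s\rangle\|=\|\bra\chi(\tau_y-s_y(\chi))\ket{\psi_s}\|\lesssim Q\zeta .
\]
The projection of $\Phi_c$ on the eigenvectors with the correct signs thus has norm at least $Q^{-1/2}/2$. One of these eigenvectors, $\chi_c^*$, has $|\langle\chi_c^*|\Phi_c\rangle|^2\ge Q^{-3/2}$.

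Let $k_c$ be the outcome closest to the eigenphase of $\chi_c^*$. At its eigenvalue $|f_{k_c}|\ge2/\pi$, so $q_c\ge Q^{-2}$. The record is admissible, and $\|F_c\|\le Q$. At all other eigenvalues $|f_{k_c}|\lesssim Q/N$, by Eq.~\eqref{eq:geom} and the gap. So $\chi_c$ equals $\chi_c^*$ up to a phase and an error $\lesssim Q^{-18}$. By Eq.~\eqref{eq:Fchi},
\[
\|(\tilde\tau_y-s_y)F_c\tilde\Phi_c\|\lesssim Q^{-11}
\]
for $y$ in cell $c$. The support of $\tilde\tau_y$ meets no other core, so $\tilde\tau_y$ commutes with all other $F_{c'}$. Bound $F_{c\pm1}$ by their operator norms and factorize the remaining cells. This gives $\|(\tau_y-s_y)\Psi'\|\lesssim Q^{-9}$ for every $y$, which proves (b).

For (c), the eigenvalue belonging to a record is $\sum_ae_a+\sum_c\omega_c$ up to $\lesssim Q^{-4}$, by Eq.~\eqref{eq:res} and (a). Both $\omega_c$ and $q_c$ depend only on $(\phi_c,\phi_{c+1},k_c)$ and can be tabulated classically. Keep the entries with $q_c\ge Q^{-3}$; these are admissible and include those used in (b). Round all terms to multiples of $\delta/(10L)$. Sweep from left to right, storing for each eigenvector of the current window the attainable partial sums and one record for each. This dynamic program has $2^{O(\ell)}$ states. Every rounded total is within $\delta/2$ of its eigenvalue, and every eigenvalue occurs. The total closest to $E$ gives the required record.
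\end{proof}

\subsection{Phase estimation on the whole chain}

We return to the procedure of Ref.~\onlinecite{BN14}. In a product state, the energies of distant blocks fluctuate independently. A measurement of the total energy with polynomially many outcomes reveals too little to fix more than a few of them. The remaining fluctuations must then cancel between the two sides of a cut, which in a pure state requires entanglement.

To make this precise, let $\Sh(O;\psi)$ be the Shannon entropy of the result of measuring the integer part $\lfloor O\rfloor$ in the state $\psi$. Let $\ket z$ be a uniformly random $\sigma^z$ basis state. We require that, for some $v>0$,
\begin{equation}\label{eq:var}
\Ex\,\operatorname{Var}_z(H_J)\ge v|J|\quad\text{for all intervals with }|J|\ge2.
\end{equation}
This holds for the XXZ chain with non-zero transverse exchange, where each antiparallel bond contributes its squared hopping amplitude to the variance.

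\begin{theorem}\label{thm:lower}
Let Assumption~\ref{as:loc} hold with any $\mu>0$, together with Eq.~\eqref{eq:var}. Apply to $\ket z$ any measurement with $\mathcal N\ge2$ outcomes whose Kraus operators $f_k(H)$ are functions of $H$. Let $\psi$ be the normalized output. For every set $\mathcal W$ of $w\ge2$ consecutive cuts,
\[
\frac1w\sum_{x\in\mathcal W}\Ex\,S_x(\psi)\ge\frac12\ln\frac{w}{\ln(w\mathcal N)}-\Ex\,\Sh(H;\psi)-C.
\]
For standard phase estimation with time step at most $1/\|H\|$ and total time $T\ge1$, we have $\Ex\,\Sh(H;\psi)\le C$.
\end{theorem}

Phase estimation with $\mathcal N$ outcomes uses $\mathcal N-1$ time steps. If $\mathcal N$ is polynomial in $L$, the entropy averaged over all cuts is at least $\frac12\ln(L/\ln L)-O(1)$. Even the average over the central $\ln^2L$ cuts diverges. A bounded average over all cuts requires $\mathcal N\ge e^{\Omega(L)}$. The bound is vacuous for the short chains simulated in Ref.~\onlinecite{BN14}, so it conflicts with the extrapolation made there and not with the data.

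The proof uses two lemmas.

\begin{lemma}\label{lem:cmp}
For Hermitian $X,Y$ and any unit vector $\psi$,
\[
|\Sh(X;\psi)-\Sh(Y;\psi)|\le C(1+\|X-Y\|).
\]
\end{lemma}

\begin{proof}
Replace $X$ and $Y$ by their integer parts, which changes $\|X-Y\|$ by at most $2$. Let $P_a$ and $P'_b$ be their spectral projectors. Convolve the law of $Y$ with the distribution on $\mathbb Z$ proportional to $1/(1+d^2)$, and call the result $e^{-g}$. Then
\[
\Sh(X;\psi)\le\langle g(X)\rangle,\qquad\langle g(Y)\rangle\le\Sh(Y;\psi)+C,
\]
and $|g(a)-g(a-d)|\le\ln(2+2d^2)$.

Put $u_d=\sum_a\|P_aP'_{a-d}\psi\|^2$, so that $\sum_du_d=1$. The identity $(a-b)P_aP'_b=P_a(X-Y)P'_b$ gives $\sum_dd^2u_d\le\|X-Y\|^2$. Two applications of the Cauchy--Schwarz inequality yield
\begin{align*}
\langle g(X)-g(Y)\rangle&=\sum_{a,b}\big(g(a)-g(b)\big)\bra\psi P_aP'_b\ket\psi\\
&\le\sum_d\ln(2+2d^2)\sqrt{u_d}\\
&\le C\Big(\sum_d(1+d^2)u_d\Big)^{1/2}.
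\end{align*}
Exchanging $X$ and $Y$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:block}
Under Eq.~\eqref{eq:var}, every interval $J$ of $n\ge2$ sites has $\Ex\,\Sh(H_J;z)\ge\frac12\ln n-C$.
\end{lemma}

\begin{proof}
The variance $\sum_{z'\ne z}|\bra{z'}H_J\ket z|^2$ is a sum of at most $2n$ bounded terms, each independent of all but a bounded number of the others. By Chebyshev's inequality it is at least $vn/2$, except with probability $C/n$. It suffices to prove the bound on this event.

Let $R$ count the spins of $J$ that differ from $z$. Put $O=i[H_J,R]$, $z_t=e^{-iH_Jt}\ket z$ and $o(t)=\bra{z_t}O\ket{z_t}$. Then $o(0)=0$,
\[
o'(0)=2\bra zH_JRH_J\ket z\ge2\operatorname{Var}_z(H_J)\ge vn,
\]
and $|o''|\le\|[H_J,[H_J,O]]\|\le Cn$. Hence $|o(t)|\ge vn|t|/2$ for $|t|\le t_*$, where $t_*\le1$ is a positive constant.

The operator $O$ is a sum of bounded local terms. For $|t|\le1$, connected correlations in $z_t$ decay exponentially with distance, by the Lieb--Robinson bound~\cite{BHV}. So $O$ has variance at most $Cn$ in $z_t$. The identity
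\[
o(t)\langle z|z_t\rangle=\bra zO\ket{z_t}-\bra z(O-o(t))\ket{z_t}
\]
now gives $|\langle z|z_t\rangle|\le C/(\sqrt n\,|t|)$ for $|t|\le t_*$.

Let $E,E'$ be independent results of measuring $H_J$ in $\ket z$. The Fourier transform of $(1-|t|/t_*)_+$ is non-negative, and it is at least $t_*/2$ on $[-1,1]$. Therefore
\[
\Pr[|E-E'|\le1]\le\frac2{t_*}\int_{-t_*}^{t_*}|\langle z|z_t\rangle|^2\,dt\le\frac C{\sqrt n}.
\]
The Shannon entropy of $\lfloor E\rfloor$ is at least minus the logarithm of its collision probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the disorder, and let $E_s$ be the energy of $\psi_s$. Give $(z,s,k)$ the joint law $2^{-L}|\langle\psi_s|z\rangle|^2|f_k(E_s)|^2$. Conditioned on $z$, the label $s$ has the Born distribution of $\ket z$. Conditioned on $(z,k)$, it has that of the output $\psi$.

Take cuts $x_0<\dots<x_r$ in $\mathcal W$ with spacing $n\ge2$. Using the operators of Lemma~\ref{lem:area}(ii), define the integers
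\[
a_j=\lfloor D_{[1,x_j]}(s)\rfloor,\qquad d_j=\lfloor D_{[x_{j-1}+1,x_j]}(s)\rfloor .
\]
All entropies below are evaluated at fixed disorder and then averaged. By Eq.~\eqref{eq:Gamma}, terms linear in the $\Gamma_x$ average to constants.

First we bound the entropy of $a_j$ from above. Measure $\lfloor H_{[1,x]}\rfloor$ and $\lfloor H_{[x+1,L]}\rfloor$ in $\psi$, with results $a$ and $b$. Their mutual information is at most $S_x(\psi)$, by Holevo's bound~\cite{NC}. Also $\Sh(a|b)\le\Sh(a+b)$, and $a+b$ is the value of an operator within $3$ of $H$. Lemma~\ref{lem:cmp} gives
\[
\Sh(H_{[1,x]};\psi)\le S_x(\psi)+\Sh(H;\psi)+C.
\]
By Lemmas~\ref{lem:area}(ii) and~\ref{lem:cmp}, it follows that
\begin{equation}\label{eq:up}
\Sh(a_j|z,k)\le\Ex\,S_{x_j}(\psi)+\Ex\,\Sh(H;\psi)+C.
\end{equation}

Next we bound the joint entropy of the $d_j$ from below. Lemmas~\ref{lem:area}(ii), \ref{lem:cmp} and~\ref{lem:block} give $\Sh(d_j|z)\ge\frac12\ln n-C$. The variables $d_1,\dots,d_{j-1}$ depend only on labels left of the cut $x_{j-1}$, and $d_j$ only on labels to its right. Given $z$, their mutual information is thus at most $S_{x_{j-1}}(U^\dagger\ket z)\le2\Gamma_{x_{j-1}}$. The chain rule gives
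\begin{equation}\label{eq:low}
\Sh(d_1,\dots,d_r|z)\ge r\big(\tfrac12\ln n-C\big).
\end{equation}

By Lemma~\ref{lem:area}(ii), the integer $d_j-a_j+a_{j-1}$ is bounded in modulus by $C(1+\Gamma_{x_{j-1}}+\Gamma_{x_j})$. Its averaged entropy is therefore at most $C$. The entropy of $k$ is at most $\ln\mathcal N$, so
\[
\Sh(d_1,\dots,d_r|z)\le\ln\mathcal N+\sum_{j=0}^r\Sh(a_j|z,k)+Cr .
\]
Insert Eqs.~\eqref{eq:up} and~\eqref{eq:low}, and sum over the $n$ arithmetic progressions that partition $\mathcal W$. They contain $w-n$ blocks in total, so
\begin{multline*}
\frac1w\sum_{x\in\mathcal W}\Ex\,S_x(\psi)+\Ex\,\Sh(H;\psi)\\
\ge\tfrac12\ln n-\frac nw\big(\tfrac12\ln n+\ln\mathcal N\big)-C .
\end{multline*}
The choice $n=\lfloor w/\ln(w\mathcal N)\rfloor$ proves the inequality. If this $n$ is less than $2$, the inequality is trivial.

Finally, standard phase estimation returns an estimate $\tilde E_k$ on a grid of spacing $2\pi/T$. Equation~\eqref{eq:geom} and the bound on the time step give $|f_k(E)|\le C/(T|E-\tilde E_k|)$. Hence $\Pr[|E_s-\tilde E_k|>u]\le C/(Tu)$. For $T\ge1$, the integer $\lfloor E_s\rfloor-\lfloor\tilde E_k\rfloor$ has bounded cross entropy against the distribution proportional to $1/(1+d^2)$. This bounds $\Ex\,\Sh(H;\psi)=\Sh(\lfloor E_s\rfloor|z,k)$.
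\end{proof}

\section{Measurements}\label{sec:meas}

Theorem~\ref{thm:glue}(a) supplies many copies of one approximate eigenstate. The response to a tilt or a local quench, proposed as a diagnostic in Ref.~\onlinecite{BN14}, can therefore be measured in a single state, without averaging over an energy window.

Entanglement also becomes accessible. At any cut, the swap test~\cite{Ekert} on two copies estimates the purity of one side. The purity is at least $e^{-S_x}$, so $O(e^{2S_x}/\epsilon^2)$ copies give the second R\'enyi entropy to accuracy $\epsilon$. At a regular cut, Eqs.~\eqref{eq:chi} and~\eqref{eq:mi} show that
\[
\big|S_x(\Psi)-\tfrac12\mathcal I(A_l:A_r)_\Psi\big|\lesssim Q^{-4}.
\]
The region $A$ has at most $64\ell$ spins. Tomography of $A$ on $2^{O(\ell)}$ copies therefore gives the von Neumann entropy of $\Psi$, and that of the exact eigenstate $\psi_s$, to accuracy $\delta$.

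We do not claim a quantum speedup for these local quantities, which at a regular cut can also be found by diagonalizing $H_M$. In the setting of Theorem~\ref{thm:exact}, the whole construction can be carried out classically and yields a matrix product state of bond dimension $2^{O(\ell)}$. The quantum computer is used for the long segments that contain rare regions. It filters them in polynomial time, whereas the cost of diagonalizing them is exponential in their length.

\section{Errors}\label{sec:err}

We have assumed exact arithmetic and exact gates. Accuracy $Q^{-O(1)}$ suffices for both, so the costs are unchanged.

A backward-stable eigensolver working with $O(\ell)$ bits returns, to working precision, an orthonormal basis of each window with residuals $\|(H_\Lambda-e)\phi\|\le Q^{-100}$. The proof of Theorem~\ref{thm:glue} needs no more from these vectors. Such residuals change $e^{-iH_c^0t}\Phi_c$ by $\lesssim Q^{-80}$, and they add to Eq.~\eqref{eq:add} terms smaller than those already bounded for $\tilde\phi_a$. In a window satisfying (T1), the computed vectors are also close to the true eigenvectors.

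The seam test need only be decided with a margin. All estimates survive doubling $\eta$ and halving the threshold in (T1), while Lemma~\ref{lem:tight}(iii) gives (T2) and (T3) with room to spare. In particular, (T2) can be checked on a grid of times with spacing $\eta/(8L)$.

An error $\epsilon$ in the circuit for one segment, from Trotterization or from noise, changes the state conditioned on an admissible outcome by $\lesssim\epsilon/q_0$ in trace norm. Errors from different segments and from the final layer add. Taking $\epsilon=Q^{-40}$ makes them smaller than the errors in $\Psi$ retained above.

\section{Conclusion}

In a strongly localized chain, a quantum computer can prepare in polynomial time reproducible states at any energy density, with inverse polynomial energy uncertainty and the local entanglement of exact eigenstates. Individual exact eigenstates can be prepared in quasi-polynomial time. For the nearest-neighbor chains covered by Ref.~\onlinecite{DHH}, limited level attraction is the only unproved hypothesis behind these statements. Phase estimation on the whole chain needs exponential time for an area law, so measuring the energy segment by segment gives an exponential saving.

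Our polynomial exponents are far too large to serve as practical gate counts. Theorems~\ref{thm:local} and~\ref{thm:exact} require a short decay length and say nothing about the vicinity of the transition. Theorem~\ref{thm:lower} bounds an average over neighboring cuts, not one prescribed cut. Whether exact eigenstates can be prepared in strictly polynomial time when rare regions have stretched-exponential statistics remains open.

\end{document}
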